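\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\numberwithin{equation}{section}

\title{Rational distances from three points by duplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corvaja, Turchet and Zannier characterized the triangles for which the points at rational distance from the three vertices are dense in the plane. We give a short proof of their theorem. We regard the vertices as the roots of a complex cubic, and apply the duplication formula of the associated Weierstrass function repeatedly to points on the line through two vertices. This gives density in the real topology directly, for all the triangles at once, without elliptic fibrations, heights or any study of torsion points.
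\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the points of the plane whose distances from the vertices of a given triangle are rational; for the history of such questions see \cite[D19]{Guy}. Throughout, $P_1,P_2,P_3\in\R^2$ are three points not on a line, $d$ is the Euclidean distance, and
\[
S=\{Q\in\R^2:\ d(Q,P_j)\in\Q\ \text{ for } j=1,2,3\}.
\]
Density always refers to the real topology, unless we say otherwise.

\smallskip

Almering \cite{Alm} showed that $S$ is dense when the three sides of the triangle are rational. Berry \cite{Berry} needed only one rational side, the other two having rational squares. More recently, Love \cite{Love} proved density along individual lines in the case of three vertices of the unit square. The complete answer, which we reprove here, is due to Corvaja, Turchet and Zannier \cite[Theorem 1.1]{CTZ}.

\begin{thm}\label{T.main}
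Each of the following conditions implies the other two:
\begin{itemize}
\item[(i)] $S$ is dense in $\R^2$;
\item[(ii)] the form $\Phi(x,y)=\|x\overrightarrow{P_1P_3}+y\overrightarrow{P_2P_3}\|^2$ has rational coefficients and represents a square;
\item[(iii)] all the numbers $d(P_i,P_j)^2$ are rational, and $S$ is not empty.
\end{itemize}
\end{thm}

As usual, to represent a square means that $\Phi(x,y)=c^2$ for some $x,y,c\in\Q$ with $c\neq0$.

\smallskip

The substantial implication is (ii)$\Rightarrow$(i). In \cite[\S5]{CTZ} it is approached through a family of cubic curves over a conic. A section is shown to be non-torsion by analysing the reducible fibres and specializing, with separate computations for right isosceles and equilateral triangles. The Silverman--Tate theorem then yields Zariski density. For the real topology, \cite[\S6]{CTZ} points to a second elliptic fibration, following Swinnerton-Dyer.

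We replace all of this by the iteration of one rational function. Identify the plane isometrically with $\C$, with the origin at the centroid. The vertices become complex numbers $e_1,e_2,e_3$ with sum zero. Put
\begin{equation}\label{E.L}
f(z)=(z-e_1)(z-e_2)(z-e_3),\qquad L(z)=\frac{f'(z)^2}{4f(z)}-2z .
\end{equation}
We view $L$ as a continuous self-map of $\PP_1(\C)=\C\cup\{\infty\}$, and write $L^n$ for its $n$-th iterate. Let $\ell$ be the real line through $e_1$ and $e_2$. The analytic part of the proof is the following statement, which has no arithmetic hypothesis and is proved in section \ref{S.duplication}.

\begin{thm}\label{T.iterates}
If $X$ is a dense subset of $\ell$, then $\bigcup_{n\ge1}L^n(X)$ is dense in $\PP_1(\C)$.
\end{thm}

The arithmetic part, in section \ref{S.rational}, is elementary algebra. Under (ii) the vertices can be placed in an imaginary quadratic field $K$. If the \emph{product} of the three distances of a point of $K$ is rational, then $L$ sends it to $\infty$ or to a point of $K$ for which \emph{each} distance is rational. On $\ell$ the product is easy to make rational, because two of its factors are proportional. This gives a set $X$ to which Theorem \ref{T.iterates} applies. The two remaining implications are linear algebra, and are proved in section \ref{S.squared}.

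\medskip

\noindent{\tt Example}. The triangle $1,\,i,\,-1-i$ has sides $\sqrt2,\sqrt5,\sqrt5$, so Berry's theorem does not cover it. The point $2-i\in\ell$ has distances $\sqrt2,\,2\sqrt2,\,3$ from the vertices, with product $12$. Its image $L(2-i)=(21+4i)/24$ has distances $5/24,\,29/24,\,53/24$.

\medskip

\noindent{\tt Sources of the ideas}. The function $L$ is the classical Latt\`es map attached to doubling on an elliptic curve \cite{Milnor}, and Lemma \ref{L.square} is the identity behind $2$-descent \cite[X.1]{Sil}. The curve $y^2=f(z)$ and its conjugate already occur in \cite[\S6.3]{CTZ}, where they describe the geometry of the problem but are not used to produce rational points. Kuwata and Wang \cite{KW} obtained real density on Kummer surfaces of products of elliptic curves over $\Q$ starting from one rational curve; see also \cite{Gv}. Moving such a curve by multiplication maps is a known device as well \cite{BT,GH}. So is the principle behind Theorem \ref{T.iterates}, that large dilates of a curved arc spread over a torus; see for instance \cite{Randol}. Section \ref{S.squared} condenses the reasoning of \cite[\S4]{CTZ}, and Lemma \ref{L.line} is close to \cite[Lemma 3.2]{CTZ}. What we add is the observation that $L$ and the line $\ell$ suffice to prove Theorem \ref{T.main}. The only results quoted without proof are the two textbook facts stated at the start of the next section.

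\section{Preliminaries on the duplication map}\label{S.duplication}

\noindent{\tt Two classical facts}.
\begin{itemize}
\item[(A)] Let $f$ be a monic complex cubic whose roots are distinct and have sum zero. There is a lattice $\Lambda\subset\C$ whose Weierstrass function $\wp$ satisfies $\wp'^2=4f(\wp)$ \cite[VI.3.5 and VI.5.1]{Sil}. It induces a continuous surjection $\C/\Lambda\to\PP_1(\C)$, and obeys the duplication formula $\wp(2u)=\frac14\bigl(\wp''(u)/\wp'(u)\bigr)^2-2\wp(u)$ \cite[\S20.311]{WW}.
\item[(B)] A line of irrational slope is dense in a torus (Kronecker; see \cite[Chapter XXIII]{HW}). Precisely, if $v\in\C$ is not a real multiple of an element of $\Lambda$, then $u_0+\R v$ has dense image in $\C/\Lambda$ for every $u_0\in\C$.
\end{itemize}

We apply (A) to the cubic in \eqref{E.L}. Since $\wp''=2f'(\wp)$, the duplication formula reads $\wp(2u)=L(\wp(u))$. Hence, in $\PP_1(\C)$,
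\begin{equation}\label{E.conj}
L^n(\wp(u))=\wp(2^nu)\qquad(u\in\C,\ n\ge1).
\end{equation}

\noindent{\tt About the line $\ell$}. We parametrize $\ell$ by $z(t)=e_1+t(e_2-e_1)$, $t\in\R$, so that
\begin{equation}\label{E.line}
f(z(t))=t(t-1)\,(e_2-e_1)^2\,(z(t)-e_3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T.iterates}]
Let $F$ be the closure of $\bigcup_{n\ge1}L^n(X)$ in $\PP_1(\C)$. By continuity, $F$ contains $L^n(\ell)$ for every $n\ge1$.

We first lift a piece of $\ell$ through $\wp$ and find a tangent of irrational slope. As $f(z(1/2))\ne0$, the derivative $\wp'$ does not vanish at a preimage of $z(1/2)$. So on some open interval $I$ containing $1/2$ there is a smooth map $\gamma:I\to\C$ with $\wp(\gamma(t))=z(t)$. Differentiating and squaring gives $4f(z(t))\gamma'(t)^2=(e_2-e_1)^2$, which by \eqref{E.line} is
\[
4t(t-1)\,(z(t)-e_3)\,\gamma'(t)^2=1 .
\]
Thus, if $\gamma'(t)\in\R\omega$ for some non-zero $\omega\in\Lambda$, then $z(t)$ lies on the line $e_3+\R\omega^{-2}$. That line meets $\ell$ at most once, because $e_3\notin\ell$. Since $\Lambda$ is countable, we may fix $t_0\in I$ such that $v=\gamma'(t_0)$ is not a real multiple of any element of $\Lambda$.

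Next we magnify $\gamma$ near $t_0$. As $\C/\Lambda$ is compact, a subsequence of $2^n\gamma(t_0)$ converges modulo $\Lambda$ to some $u_0$. Let $s\in\R$. As $n\to\infty$ along this subsequence, \eqref{E.conj} gives
\[
L^n\bigl(z(t_0+2^{-n}s)\bigr)=\wp\bigl(2^n\gamma(t_0+2^{-n}s)\bigr)
=\wp\bigl(2^n\gamma(t_0)+sv+o(1)\bigr)\longrightarrow\wp(u_0+sv).
\]
Therefore $F$ contains $\wp(u_0+\R v)$, which is dense in $\PP_1(\C)$ by (A) and (B).
\end{proof}

We also need one algebraic property of $L$.

\begin{lem}\label{L.square}
For $j=1,2,3$ there is a polynomial $h_j$ with coefficients in $\Q(e_1,e_2,e_3)$ such that
\[
L(z)-e_j=\frac{h_j(z)^2}{4f(z)} .
\]
\end{lem}

\begin{proof}
Write $f=(z-e_j)g$. The roots of the monic quadratic $g$ have sum $-e_j$, so $g'=2z+e_j$. Then
\[
4f\cdot(L-e_j)=f'^2-4fg'=\bigl(g+(z-e_j)g'\bigr)^2-4(z-e_j)gg'=\bigl(g-(z-e_j)g'\bigr)^2.\qedhere
\]
\end{proof}

\section{Squared distances between the vertices}\label{S.squared}

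Here we prove the implications (i)$\Rightarrow$(iii)$\Rightarrow$(ii) of Theorem \ref{T.main}.

\medskip

\noindent{\tt Notation}. In this section only, the origin is at $P_3$. We write $\langle\cdot,\cdot\rangle$ for the scalar product and $G$ for the Gram matrix of the basis $P_1,P_2$; this is the matrix of $\Phi$. Since $2\langle P_1,P_2\rangle=\|P_1\|^2+\|P_2\|^2-\|P_1-P_2\|^2$, the matrix $G$ is rational exactly when all the $d(P_i,P_j)^2$ are rational. For every $Q\in S$ we have
\begin{equation}\label{E.linear}
2\langle Q,P_j\rangle-\|P_j\|^2=\|Q\|^2-\|Q-P_j\|^2\in\Q\qquad(j=1,2).
\end{equation}

\begin{proof}[Proof that \textup{(i)} implies \textup{(iii)}]
Fix $Q_0\in S$. Let $W_1,W_2$ be the basis dual to $P_1,P_2$; its Gram matrix is $G^{-1}$. Any $Q\in S$ can be written as $Q_0+xW_1+yW_2$, where $x=\langle Q-Q_0,P_1\rangle$ and $y=\langle Q-Q_0,P_2\rangle$ are rational by \eqref{E.linear}. The number
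\[
\|Q\|^2=\|W_1\|^2x^2+2\langle W_1,W_2\rangle xy+\|W_2\|^2y^2+ax+by+c
\]
is rational too; here $a,b,c$ are real constants independent of $Q$. No non-zero polynomial of degree at most $2$ vanishes on the dense set $S$, so there are six points of $S$ whose vectors $(x^2,xy,y^2,x,y,1)$ are linearly independent. The six coefficients above then solve a non-singular linear system over $\Q$, and so are rational. Hence $G^{-1}$ is rational, and so is $G$.
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(ii)}]
Now $G$ is rational. Take $Q=xP_1+yP_2\in S$. The entries of $G\binom{x}{y}$ are $\langle Q,P_1\rangle$ and $\langle Q,P_2\rangle$, which are rational by \eqref{E.linear}; so $x,y\in\Q$. The values $\Phi(x,y)=\|Q\|^2$ and $\Phi(x-1,y)=\|Q-P_1\|^2$ are squares of rational numbers, and they are not both zero.
\end{proof}

\section{Rational distances from the vertices}\label{S.rational}

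We now assume (ii) and prove (i). The first step is to choose the direction of the real axis.

\begin{lem}\label{L.field}
The plane can be identified isometrically with $\C$, with the centroid at $0$, so that the vertices $e_1,e_2,e_3$ lie in an imaginary quadratic field $K$.
\end{lem}

\begin{proof}
Let $K$ be the $\Q$-span of the vectors $\overrightarrow{P_1P_3}$ and $\overrightarrow{P_2P_3}$. By (ii), scalar products of vectors of $K$ are rational, and $K$ contains a vector of non-zero rational length, hence one of length $1$. Put the origin at the centroid and let this unit vector be $1\in\C$. Then $K=\Q+\Q\tau$ with $\tau\notin\R$. The numbers $\tau+\bar\tau=2\langle\tau,1\rangle$ and $\tau\bar\tau=\langle\tau,\tau\rangle$ are rational, so $K$ is an imaginary quadratic field. Finally, $e_j=\frac13\sum_k(e_j-e_k)\in K$.
\end{proof}

Note that $K$ is dense in $\C$, and that $|w|^2\in\Q$ for all $w\in K$. The product of the distances from $z$ to the vertices is $|f(z)|$, and we consider the set
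\[
T=\{z\in K:\ |f(z)|\in\Q\}\cup\{\infty\}.
\]

\begin{lem}\label{L.stable}
We have $L(T)\subset S\cup\{\infty\}$ and $L(T)\subset T$.
\end{lem}

\begin{proof}
The map $L$ sends $e_1,e_2,e_3,\infty$ to $\infty$. For any other $z\in T$ we have $L(z)\in K$ and $h_j(z)\in K$, so Lemma \ref{L.square} gives
\[
|L(z)-e_j|=\frac{|h_j(z)|^2}{4|f(z)|}\in\Q\qquad(j=1,2,3).
\]
Thus $L(z)\in S$. The product of these three numbers is $|f(L(z))|$, so $L(z)\in T$ as well.
\end{proof}

\begin{lem}\label{L.line}
The set $T\cap\ell$ is dense in $\ell$.
\end{lem}

\begin{proof}
For $w\in K$ write $w^2=x(e_1-e_3)+y(e_2-e_3)$ with $x,y\in\Q$. The squares of the elements of $K$ are dense in $\C$, so the pairs $(x,y)$ obtained in this way are dense in $\R^2$. Hence the rational numbers $t=y/(x+y)$, for $x+y\ne0$, are dense in $\R$. For such a $t$ we have $z(t)\in K$ and $z(t)-e_3=w^2/(x+y)$. By \eqref{E.line},
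\[
|f(z(t))|=|t(t-1)|\cdot|e_2-e_1|^2\cdot\frac{|w|^2}{|x+y|}\in\Q.\qedhere
\]
\end{proof}

\noindent{\bf Conclusion of the proof of Theorem \ref{T.main}}. Let $X=T\cap\ell$. By Lemma \ref{L.line} and Theorem \ref{T.iterates}, the set $\bigcup_{n\ge1}L^n(X)$ is dense in $\PP_1(\C)$. By Lemma \ref{L.stable} it is contained in $S\cup\{\infty\}$. So $S$ is dense in $\C$. \qed

\begin{rem}
The Addendum to \cite[Theorem 1.1]{CTZ} restates (ii) in terms of the Iwasawa decomposition $ADU$ of the matrix with columns $\overrightarrow{P_1P_3},\overrightarrow{P_2P_3}$. Here $A$ is orthogonal, $D=\mathrm{diag}(\sqrt r,\sqrt s)$ with $r,s>0$, and $U$ is upper triangular unipotent with off-diagonal entry $\xi$. Then $\Phi(x,y)=r(x+\xi y)^2+sy^2$. So (ii) holds exactly when $r,s,\xi$ are rational and $rx^2+sy^2$ represents $1$ over $\Q$, which is the condition given there.
\end{rem}

\begin{rem}
The only property of $\Q$ that we used is that it is a subfield of $\R$. The same proof therefore gives Theorem \ref{T.main} with $\Q$ replaced throughout by an arbitrary subfield of $\R$.
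\end{rem}

\section{The geometry behind the construction}

Nothing in this section is needed for the proof; it relates our argument to the surfaces of \cite{CTZ}. Keep the setting of section \ref{S.rational}, and let $E$ be the elliptic curve $y^2=f(z)$. Adjoining the three distances $|z-e_j|$ to the coordinates of the plane gives the $K3$ surface called $\mathcal S_3$ in \cite{CTZ}. Adjoining only their product gives the surface
\[
\mathcal Y:\quad \rho^2=f(z)\overline{f(z)},
\]
a model over $\Q$ of the Kummer surface of $E\times\overline E$. The resulting map $\mathcal S_3\to\mathcal Y$, of degree $4$, is described in \cite[\S6.3]{CTZ}.

Lemma \ref{L.square} says that the rational self-map of $\mathcal Y$ induced by doubling factors through $\mathcal S_3$ over $\Q$. This is why one rationality condition can stand in for three. The line $\ell$ lifts to a rational curve on $\mathcal Y$, whose rational points are those of Lemma \ref{L.line}. We never have to decide whether any one of these points is torsion, since Theorem \ref{T.iterates} uses only their closure. The role of the non-torsion arguments is taken over by the hypothesis $e_3\notin\ell$, which makes the lifted arc $\gamma$ curved.

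\end{document}
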